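\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\wt}{\widetilde}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\sG}{\mathscr G}
\newcommand{\dO}{\partial\Omega}

\title{Laplacians on Lipschitz domains and abstract boundary conditions by elementary methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
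\maketitle

\begin{abstract}
Behrndt and Micheler used quasi boundary triples to parametrize the closed, and in particular the self-adjoint, extensions of a symmetric operator. From this they deduced a description of all such realizations of the Laplacian on a bounded Lipschitz domain. We give a short proof of both results, including the trace theorem on the maximal domain and Kre\u{\i}n's resolvent formula. Earlier proofs of the Lipschitz case rest on the $H^{3/2}$-regularity theorems of Jerison and Kenig and on endpoint trace theorems. Here these are replaced by two elementary lemmas on weak solutions: one compares a solution with its translate, the other places a source in a thin layer along the boundary. No fractional Sobolev spaces, nontangential estimates or smooth approximations of the domain are used.
\end{abstract}

\section{Introduction}

The description of all realizations of an elliptic differential expression by boundary conditions goes back to Vi\v{s}ik \cite{Vi63} and Grubb \cite{Gr68}. On smooth domains it is based on the trace theory of Lions and Magenes \cite{LM72}. Gesztesy and Mitrea \cite{GM11} carried it over to the Laplacian on quasi-convex domains, and Behrndt and Micheler \cite{BM} settled the case of an arbitrary bounded Lipschitz domain $\Omega$.

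Let $\Delta_D,\Delta_N$ be the Dirichlet and Neumann realizations of $-\Delta$, and let $\tau_D,\tau_N$ be the corresponding traces. It is shown in \cite{BM} that
\[
 \sG_0=\tau_D(\dom\Delta_N)\quad\text{and}\quad \sG_1=\tau_N(\dom\Delta_D)
\]
are Hilbert spaces, densely embedded in $L^2(\dO)$, with norms given by the Dirichlet-to-Neumann map. The traces extend to surjections from the maximal domain onto the anti-duals $\sG_1'$ and $\sG_0'$, and the closed realizations correspond to the closed linear relations in $L^2(\dO)$ through boundary conditions on the extended traces. The proof applies an abstract theorem on quasi boundary triples, a notion due to Behrndt and Langer \cite{BL07}, to the space $\{f\in H^{3/2}(\Omega):\Delta f\in L^2(\Omega)\}$. This requires endpoint trace and density theorems for that space, and the regularity theorems of Jerison and Kenig \cite{JK81,JK95}, which depend in turn on Dahlberg's area integral estimate; see \cite{JK26} for a recent account. The later treatments in \cite{BGMM}, \cite[Section~8.7]{BHS} and \cite{BGM} also build on the $H^{3/2}$ theory.

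Our first aim is a direct proof of the abstract theorem \cite[Theorem~3.7]{BM}; see Sections~\ref{sec:qbt} and~\ref{sec:ext}. This part rearranges known ideas. The boundary maps are extended by reading Green's identity as a definition, which is the transposition method of \cite{LM72}. For Lipschitz domains the resulting formula, and the quotient norms used below, appear in \cite[Theorem~1.2]{BGM}. The use of a trace map on the domain of one self-adjoint extension follows Posilicano \cite{Po08}, and the description of the norms by the Weyl function originates in \cite[Proposition~6.3]{DM95}. The regularized boundary map is that of \cite{Vi63,Gr68,BM}, and the passage from it to the extensions is the standard boundary triple argument \cite{DM95,GG91}, which we include.

Our second aim, and the main point of the paper, is to remove the harmonic analysis from the application to Lipschitz domains. In Section~\ref{sec:lip} we work with the weak normal derivative in $L^2(\dO)$, as in \cite{AE11}; compare also the form approach in \cite{P16}. Green's identity and the self-adjointness of $\Delta_D$ and $\Delta_N$ are then immediate. Only two substantial facts remain: $\sG_1$ is contained in $L^2(\dO)$, and it is dense there. We derive both from the inequality
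\[
 \|\tau_Nu\|_{L^2(\dO)}^2\le C\,\|\Delta u\|_{L^2(\Omega)}\|\nabla u\|_{L^2(\Omega)},\qquad u\in\dom\Delta_D.
\]
This is a form of a theorem of Ne\v{c}as \cite{Ne67}, usually proved with Rellich's identity on approximating smooth domains. We obtain it from a single translation, by the variational difference quotient argument of Savar\'e \cite{Sa98}. Boundary layer energy estimates serve as Rellich estimates in a similar way in homogenization \cite{Sh17}. Density then follows by applying the inequality to sources which concentrate at the boundary; such sources were studied for other purposes in \cite{AJR08}. To our knowledge, this proof of density and the resulting elementary route to the theorem are new.

The outcome, Theorem~\ref{thm:lip}, contains \cite[Corollaries~4.2, 4.4 and~4.5]{BM}. It uses only textbook functional analysis and the basic properties of Sobolev spaces listed in Section~\ref{sec:weak}. The $H^{3/2}$-regularity theorem itself is neither used nor reproved; see Remark~\ref{rem:compare}. Results in \cite{BM} are numbered as in the arXiv version of July 2013.

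\section{Quasi boundary triples and extended boundary mappings}\label{sec:qbt}

In this section we fix the abstract setting and extend the boundary mappings by transposition. Inner products are linear in the first entry. The anti-dual of a Hilbert space $X$ is denoted by $X'$, and $\langle x,y\rangle$ is the value of $x\in X'$ at $y\in X$. The adjoint $K':X'\to\cH$ of a bounded operator $K:\cH\to X$ is given by $(K'x,h)=\langle x,Kh\rangle$. Our conventions for linear relations are collected in the Appendix.

\subsection{Quasi boundary triples and Weyl functions}

Fix a densely defined closed symmetric operator $A$ in a Hilbert space $\cH$. We give $\dom A^*$ the graph norm $\|f\|_{A^*}=(\|f\|^2+\|A^*f\|^2)^{1/2}$ and put
\[
 [f,g]:=(A^*f,g)-(f,A^*g),\qquad f,g\in\dom A^*.
\]
This form is skew-Hermitian, satisfies $|[f,g]|\le\|f\|_{A^*}\|g\|_{A^*}$, and vanishes if one entry lies in $\dom A$. If $A\subset B\subset A^*$, then $B^*\subset A^*$, and hence
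\begin{equation}\label{adj}
 \dom B^*=\bigl\{f\in\dom A^*:[f,g]=0\text{ for all }g\in\dom B\bigr\}.
\end{equation}

\begin{Def}
Suppose that $T$ is an operator with $\overline T=A^*$. A \emph{quasi boundary triple} $\{\cG,\Gamma_0,\Gamma_1\}$ for $T$ consists of a Hilbert space $\cG$ and a linear map $\Gamma=(\Gamma_0,\Gamma_1):\dom T\to\cG\times\cG$ with dense range, such that $A_0:=T\upharpoonright\ker\Gamma_0$ is self-adjoint and
\begin{equation}\label{green}
 [f,g]=(\Gamma_1f,\Gamma_0g)-(\Gamma_0f,\Gamma_1g),\qquad f,g\in\dom T.
\end{equation}
We write $A_1:=T\upharpoonright\ker\Gamma_1$, $\sG_0:=\Gamma_0(\dom A_1)$ and $\sG_1:=\Gamma_1(\dom A_0)$.
\end{Def}

Such a triple is fixed from now on. Note that $A=T^*\subset A_0\subset T$. Since $\ran\Gamma$ is dense, \eqref{green} and \eqref{adj} with $B=T$ give
\begin{equation}\label{ker}
 \ker\Gamma=\dom A.
\end{equation}
For $\lambda\in\rho(A_0)$ we have $\dom T=\dom A_0\dotplus\ker(T-\lambda)$. Therefore the \emph{$\gamma$-field} and the \emph{Weyl function},
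\[
 \gamma(\lambda):=\bigl(\Gamma_0\upharpoonright\ker(T-\lambda)\bigr)^{-1}\quad\text{and}\quad M(\lambda):=\Gamma_1\gamma(\lambda),
\]
are defined on the dense subspace $\ran\Gamma_0$ of $\cG$.

\subsection{Extension of the boundary mappings by transposition}

By \eqref{ker}, $\Gamma_1$ identifies $\sG_1$ with the Hilbert space $\dom A_0/\dom A$. We use the quotient norm
\begin{equation}\label{norm}
 \|y\|_{\sG_1}:=\inf\bigl\{\|g\|_{A^*}:g\in\dom A_0,\ \Gamma_1g=y\bigr\}.
\end{equation}
With this choice the operators
\[
 K_\lambda:=\Gamma_1(A_0-\lambda)^{-1}:\cH\to\sG_1,\qquad\lambda\in\rho(A_0),
\]
are bounded and surjective. The inclusion $\sG_1\subset\cG$ is continuous by the closed graph theorem. Indeed, if $g_k\to0$ in $\dom A_0$ and $\Gamma_1g_k\to y$ in $\cG$, then $(\Gamma_0f,y)=-\lim[f,g_k]=0$ for all $f\in\dom T$, so $y=0$. When $\sG_1$ is dense in $\cG$, we identify $x\in\cG$ with the functional $(x,\cdot)\in\sG_1'$.

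\begin{Pro}\label{pro:ext}
Suppose that $\sG_1$ is dense in $\cG$. Then
\begin{equation}\label{trans}
 \langle\wt\Gamma_0f,\Gamma_1g\rangle:=-[f,g],\qquad f\in\dom A^*,\ g\in\dom A_0,
\end{equation}
defines the unique continuous extension $\wt\Gamma_0:\dom A^*\to\sG_1'$ of $\Gamma_0$. It is surjective, and its kernel is $\dom A_0$. For $\lambda\in\rho(A_0)$ and $x\in\sG_1'$, the vector $\wt\gamma(\lambda)x:=K_{\bar\lambda}'x$ is the only $f\in\ker(A^*-\lambda)$ with $\wt\Gamma_0f=x$.
\end{Pro}

\begin{proof}
By \eqref{ker} the right-hand side of \eqref{trans} depends on $g$ only through $\Gamma_1g$, and \eqref{norm} gives $\|\wt\Gamma_0f\|_{\sG_1'}\le\|f\|_{A^*}$. By \eqref{green}, $\wt\Gamma_0$ agrees with $\Gamma_0$ on the dense subspace $\dom T$. By \eqref{adj} its kernel is $\dom A_0^*=\dom A_0$.

The vector $f=K_{\bar\lambda}'x$ satisfies
\[
 \bigl(f,(A_0-\bar\lambda)g\bigr)=\langle x,\Gamma_1g\rangle,\qquad g\in\dom A_0.
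\]
Taking $g\in\dom A$ shows that $f\in\ker(A^*-\lambda)$. The left-hand side therefore equals $-[f,g]$, which means that $\wt\Gamma_0f=x$. In particular, $\wt\Gamma_0$ is surjective. Two solutions differ by an element of $\ker(A_0-\lambda)=\{0\}$.
\end{proof}

Next we identify \eqref{norm} with the norms used in \cite{BM}.

\begin{Pro}\label{pro:norm}
Suppose that $\sG_1$ is dense in $\cG$. Then the closure $\Lambda$ of $\im M(i)=(M(i)-M(i)^*)/2i$ is a bounded, nonnegative, injective operator on $\cG$, and
\[
 \sG_1=\ran\Lambda^{1/2},\qquad\|y\|_{\sG_1}=\|\Lambda^{-1/2}y\|_{\cG}.
\]
Every complete norm on $\sG_1$ for which the inclusion into $\cG$ is continuous is equivalent to this one.
\end{Pro}

\begin{proof}
Let $K$ be $K_{-i}$, regarded as an operator into $\cG$. By Proposition~\ref{pro:ext}, $K^*$ extends $\gamma(i)$. Inserting $\gamma(i)x$ and $\gamma(i)y$ in \eqref{green} gives
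\[
 2i\,(KK^*x,y)=(M(i)x,y)-(x,M(i)y),\qquad x,y\in\ran\Gamma_0.
\]
Thus $\ran\Gamma_0\subset\dom M(i)^*$ and $\Lambda=KK^*$. As $\ran K=\sG_1$ is dense, $\Lambda$ is injective and the polar decomposition has the form $K=\Lambda^{1/2}V$ with $VV^*=I$. Hence $\sG_1=\ran\Lambda^{1/2}$. Since $\|g\|_{A^*}=\|(A_0+i)g\|$ on $\dom A_0$,
\[
 \|y\|_{\sG_1}=\inf\{\|h\|:Kh=y\}=\inf\{\|h\|:Vh=\Lambda^{-1/2}y\}=\|\Lambda^{-1/2}y\|.
\]
The last assertion follows from the closed graph theorem.
\end{proof}

If $A_1$ is self-adjoint, then $\{\cG,\Gamma_1,-\Gamma_0\}$ is a quasi boundary triple whose Weyl function takes the value $-M(i)^{-1}$ at $i$. The two propositions, applied to this triple, give the following.

\begin{Cor}\label{cor:ext}
Suppose that $A_1$ is self-adjoint and $\sG_0$ is dense in $\cG$, and put $\Sigma:=\overline{\im(-M(i)^{-1})}$. Then $\sG_0=\ran\Sigma^{1/2}$, and its norm as the quotient $\dom A_1/\dom A$ is $\|\Sigma^{-1/2}\cdot\|_{\cG}$. The map $\Gamma_1$ has a unique continuous extension $\wt\Gamma_1:\dom A^*\to\sG_0'$, which is surjective with kernel $\dom A_1$.
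\end{Cor}

\section{Extensions and abstract boundary conditions}\label{sec:ext}

In this section we assume that $A_1$ is self-adjoint and that $\sG_0$ and $\sG_1$ are dense in $\cG$. In particular, $\sG_1\subset\cG\subset\sG_0'$. Put
\[
 \wt\Gamma:=(\wt\Gamma_0,\wt\Gamma_1),\qquad
 \wt M(\lambda):=\wt\Gamma_1\wt\gamma(\lambda):\sG_1'\to\sG_0',\quad\lambda\in\rho(A_0).
\]
By Proposition~\ref{pro:ext}, $\wt\gamma(\lambda)$ and $\wt M(\lambda)$ are continuous extensions of $\gamma(\lambda)$ and $M(\lambda)$. Moreover, each $f\in\dom A^*$ has a unique decomposition
\begin{equation}\label{dec}
 f=f_0+\wt\gamma(\lambda)x,\qquad f_0\in\dom A_0,\quad x\in\sG_1',
\end{equation}
and in these terms
\begin{equation}\label{bv}
 \wt\Gamma f=\bigl(x,\ \Gamma_1f_0+\wt M(\lambda)x\bigr),\qquad\Gamma_1f_0=K_\lambda(A^*-\lambda)f.
\end{equation}
Fix any isomorphisms $\iota_+:\sG_1\to\cG$ and $\iota_-:\sG_1'\to\cG$ with $(\iota_-x,\iota_+y)=\langle x,y\rangle$. One possible choice is the unitary pair $\iota_+=\Lambda^{-1/2}$, $\iota_-=(\iota_+^{-1})'$. For a linear relation $\vartheta\subset\sG_1'\times\sG_0'$ let
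\[
 \wt A_\vartheta:=A^*\upharpoonright\bigl\{f\in\dom A^*:\wt\Gamma f\in\vartheta\bigr\}.
\]

\subsection{Parametrization of the extensions}

The next theorem contains \cite[Theorem~3.7]{BM}. There it is also assumed that $\eta\in\rho(A_1)$, and one direction of \eqref{reg} is stated for $B\supset T$.

\begin{Thm}\label{thm:abs}
Let $\{\cG,\Gamma_0,\Gamma_1\}$ be a quasi boundary triple for which $A_1$ is self-adjoint and $\sG_0,\sG_1$ are dense in $\cG$, and let $\eta\in\rho(A_0)\cap\mathbb R$. Then
\[
 \Theta\mapsto\wt A_\vartheta,\qquad\vartheta=\iota_+^{-1}\Theta\iota_-+\wt M(\eta),
\]
is a bijection from the linear relations in $\cG$ onto the operators between $A$ and $A^*$. Each of the following properties holds for $\wt A_\vartheta$ if and only if it holds for $\Theta$: closed, symmetric, self-adjoint, dissipative, accumulative, maximal dissipative, maximal accumulative. Furthermore, for every operator $B$ with $A_0\subset B\subset A^*$,
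\begin{equation}\label{reg}
 \dom\Theta\subset\iota_-\wt\Gamma_0(\dom B)\quad\Longleftrightarrow\quad\dom\wt A_\vartheta\subset\dom B.
\end{equation}
\end{Thm}

\begin{proof}
Decompose $f\in\dom A^*$ as in \eqref{dec} with $\lambda=\eta$, and set
\[
 \Upsilon f=(\Upsilon_0f,\Upsilon_1f):=(\iota_-x,\ \iota_+\Gamma_1f_0).
\]
By \eqref{bv}, $\Upsilon:\dom A^*\to\cG\times\cG$ is continuous and $\dom\wt A_\vartheta=\Upsilon^{-1}(\Theta)$. The map $\Upsilon$ is surjective because $x$ and $f_0$ can be chosen independently, and its kernel is $\dom A$ by \eqref{ker}. It thus induces an isomorphism of $\dom A^*/\dom A$ onto $\cG\times\cG$. This gives the bijection, and shows that it preserves inclusions and closedness in both directions.

Let $g=g_0+\wt\gamma(\eta)y$ be a second element of $\dom A^*$. The form $[\cdot,\cdot]$ vanishes on $\dom A_0$ and, as $\eta$ is real, on $\ker(A^*-\eta)$. Only the mixed terms remain, and \eqref{trans} yields
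\begin{equation}\label{green2}
 [f,g]=\overline{\langle y,\Gamma_1f_0\rangle}-\langle x,\Gamma_1g_0\rangle
 =(\Upsilon_1f,\Upsilon_0g)-(\Upsilon_0f,\Upsilon_1g).
\end{equation}
By \eqref{adj} and \eqref{green2}, the adjoint of $\wt A_\vartheta$ has the parameter $\Theta^*$. This settles symmetry and self-adjointness. For $g=f$, \eqref{green2} reads $\im(A^*f,f)=\im(\Upsilon_1f,\Upsilon_0f)$, which settles the dissipative and accumulative cases.

Maximality is preserved as well, because every dissipative or accumulative relation $R\supset A$ is contained in $A^*$. Indeed, for $(f,f')\in R$ and $g\in\dom A$ the expression
\[
 \im(f'+zAg,\,f+zg)=\im(f',f)+\im\bigl(z\,((Ag,f)-(g,f'))\bigr)
\]
does not change sign as $z$ runs through $\mathbb C$, so $(Ag,f)=(g,f')$.

Finally, \eqref{reg} holds because $\dom\Theta=\Upsilon_0(\dom\wt A_\vartheta)$ and $\dom B$ contains $\ker\Upsilon_0=\dom A_0$.
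\end{proof}

\begin{Rem}
The triple $\{\cG,\Upsilon_0,\Upsilon_1\}$ is the ordinary boundary triple of \cite[Theorem~2.12]{BM}. The hypotheses on $A_1$ and $\sG_0$ were needed only to express the condition $\Upsilon f\in\Theta$ through $\wt\Gamma_1$. For $f\in\dom T$ it can be written without them, as $\Gamma f\in\iota_+^{-1}\Theta\iota_-+M(\eta)$. Taking $B=T$ in \eqref{reg} then gives the description of the extensions contained in $T$ in \cite[Theorem~3.4]{BM}.
\end{Rem}

\subsection{Spectra and Kre\u{\i}n's formula}

The decomposition \eqref{dec} also yields the spectral description in \cite[Corollary~3.14]{BM}.

\begin{Pro}\label{pro:krein}
Let $\vartheta\subset\ran\wt\Gamma$ be a linear relation for which $\wt A_\vartheta$ is closed, and let $\lambda\in\rho(A_0)$. Then $\Theta_\lambda:=\iota_+(\vartheta-\wt M(\lambda))\iota_-^{-1}$ is a closed relation in $\cG$, and:
\begin{enumerate}[\rm(i)]
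\item $\ker(\wt A_\vartheta-\lambda)=\wt\gamma(\lambda)\ker(\vartheta-\wt M(\lambda))$;
\item for $j\in\{p,c,r\}$, $\lambda\in\sigma_j(\wt A_\vartheta)$ if and only if $0\in\sigma_j(\Theta_\lambda)$;
\item $\lambda\in\rho(\wt A_\vartheta)$ if and only if $0\in\rho(\Theta_\lambda)$, and in that case
\[
 (\wt A_\vartheta-\lambda)^{-1}=(A_0-\lambda)^{-1}+\wt\gamma(\lambda)\bigl(\vartheta-\wt M(\lambda)\bigr)^{-1}\wt\gamma(\bar\lambda)'.
\]
\end{enumerate}
\end{Pro}

\begin{proof}
By \eqref{bv} we have $\vartheta-\wt M(\lambda)\subset\sG_1'\times\sG_1$. For $h\in\cH$, the solutions of $(A^*-\lambda)f=h$ are the vectors $f=(A_0-\lambda)^{-1}h+\wt\gamma(\lambda)x$ with $x\in\sG_1'$. Again by \eqref{bv},
\begin{equation}\label{solve}
 f\in\dom\wt A_\vartheta\quad\Longleftrightarrow\quad(x,K_\lambda h)\in\vartheta-\wt M(\lambda).
\end{equation}
The pairs $(x,h)$ satisfying \eqref{solve} form a closed subspace. This subspace is the preimage of $\Theta_\lambda$ under the open surjection $(x,h)\mapsto(\iota_-x,\iota_+K_\lambda h)$, so $\Theta_\lambda$ is closed.

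Taking $h=0$ gives (i). As $\wt\gamma(\lambda)$ is injective, $\wt A_\vartheta-\lambda$ has trivial kernel exactly when $\Theta_\lambda$ does. By \eqref{solve}, $\ran(\wt A_\vartheta-\lambda)$ is the preimage of $\ran\Theta_\lambda$ under the continuous open surjection $\iota_+K_\lambda$. Hence one range is dense, or is the whole space, exactly when the other is. This proves the equivalences in (ii) and (iii). The formula follows by solving \eqref{solve} for $x$, since $K_\lambda=\wt\gamma(\bar\lambda)'$.
\end{proof}

\section{Application to the Laplacian on Lipschitz domains}\label{sec:lip}

We now verify the abstract hypotheses for the Laplacian on a bounded Lipschitz domain $\Omega\subset\mathbb R^n$, $n\ge2$. Norms and inner products without a subscript are those of $L^2(\Omega)$; a subscript indicates another set of integration. We write $C^\infty(\overline\Omega)$ for the restrictions to $\Omega$ of functions in $C_0^\infty(\mathbb R^n)$.

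\subsection{Weak normal derivatives}\label{sec:weak}

Besides Poincar\'e's inequality on $H^1_0(\Omega)$ and the divergence theorem for smooth vector fields, we use the following standard facts; see \cite[Chapter~3]{Mc00}.
\begin{enumerate}[\rm(a)]
\item $C^\infty(\overline\Omega)$ is dense in $H^1(\Omega)$. Restriction to $\dO$ extends to a bounded operator $\tau_D:H^1(\Omega)\to L^2(\dO)$ with dense range and kernel $H^1_0(\Omega)$.
\item A function in $H^2(\mathbb R^n)$ with support in $\overline\Omega$ restricts to an element of $H^2_0(\Omega)$.
\end{enumerate}

Let $H^0_\Delta(\Omega):=\{f\in L^2(\Omega):\Delta f\in L^2(\Omega)\}$. Denote by $\cD$ the space of all $f\in H^1(\Omega)\cap H^0_\Delta(\Omega)$ for which there is a function $\tau_Nf\in L^2(\dO)$ with
\begin{equation}\label{first}
 (\nabla f,\nabla v)+(\Delta f,v)=(\tau_Nf,\tau_Dv)_{\dO},\qquad v\in H^1(\Omega).
\end{equation}
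By (a), $\tau_Nf$ is unique. By the divergence theorem, $\cD$ contains $C^\infty(\overline\Omega)$, and there $\tau_N$ is the classical outward normal derivative. The closed form $(\nabla f,\nabla g)$, taken on $H^1_0(\Omega)$ and on $H^1(\Omega)$, defines the self-adjoint realizations $\Delta_D$ and $\Delta_N$ of $-\Delta$, with
\[
 \dom\Delta_D=H^1_0(\Omega)\cap H^0_\Delta(\Omega),\qquad\dom\Delta_N=\{f\in\cD:\tau_Nf=0\}.
\]
Poincar\'e's inequality shows that $0\in\rho(\Delta_D)$.

The boundary is covered by finitely many \emph{charts}. These are bounded open sets $U$ such that, in suitable Cartesian coordinates $x=(x',x_n)$,
\[
 \Omega\cap U=\{x\in U:d(x)>0\},\qquad d(x):=x_n-\phi(x'),
\]
with a Lipschitz function $\phi:\mathbb R^{n-1}\to\mathbb R$. On $U\cap\dO$ the surface measure is $\mathrm d\sigma=J\,\mathrm dx'$, where $J=|\nabla d|$ satisfies $1\le J\le L$ for some constant $L$. For the layer $E_t:=\{x\in U:0<d(x)<t\}\subset\Omega$, Fubini's theorem gives $|E_t|\le Ct$ and
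\begin{equation}\label{layer}
 \lim_{t\downarrow0}\frac1t\int_{E_t}v\,\mathrm dx=\int_{U\cap\dO}\frac vJ\,\mathrm d\sigma,\qquad v\in C_0^\infty(U).
\end{equation}

\begin{Lem}\label{lem:rellich}
We have $\dom\Delta_D\subset\cD$, and there is a constant $C=C(\Omega)$ such that
\begin{equation}\label{rellich}
 \|\tau_Nu\|_{\dO}^2\le C\,\|\Delta u\|\,\|\nabla u\|,\qquad u\in\dom\Delta_D.
\end{equation}
\end{Lem}

\begin{proof}
Poincar\'e's inequality and $\|\nabla u\|^2=(-\Delta u,u)$ give $\|u\|\le C\|\nabla u\|$ and $\|\nabla u\|\le C\|\Delta u\|$. Hence, for fixed $\chi\in C_0^\infty(\mathbb R^n)$, we have $\chi u\in\dom\Delta_D$ with $\|\nabla(\chi u)\|\le C\|\nabla u\|$ and $\|\Delta(\chi u)\|\le C\|\Delta u\|$. If $\supp\chi\subset\Omega$, then $\chi u\in\cD$ and $\tau_N(\chi u)=0$. By a partition of unity we may therefore assume that $\supp u$ is a compact subset of a chart $U$.

Put $f=-\Delta u$ in $\Omega$ and extend $u$ and $f$ by zero, so that $u\in H^1(\mathbb R^n)$. For small $t>0$ the translate $u_t(x):=u(x',x_n-t)$ has compact support in $U\cap\{d\ge t\}\subset\Omega$. Thus $u_t\in H^1_0(\Omega)$, $u_t=0$ on $E_t$, and $\|\nabla u_t\|=\|\nabla u\|$. It follows that
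\begin{equation}\label{shift}
\begin{split}
 \|\nabla u\|_{E_t}^2\le\|\nabla(u-u_t)\|^2&=2\re\bigl(\nabla u,\nabla(u-u_t)\bigr)\\
 &=2\re(f,u-u_t)\le2t\,\|f\|\,\|\nabla u\|.
\end{split}
\end{equation}

The functional $\ell(v):=(\nabla u,\nabla v)-(f,v)$ on $H^1(\Omega)$ vanishes on $H^1_0(\Omega)$. Let $v\in C_0^\infty(U)$. The Lipschitz function $v-(1-d/t)_+v$ is zero on $\dO$, so its restriction to $\Omega$ lies in $H^1_0(\Omega)$. Therefore $\ell(v)=\ell((1-d/t)_+v)$, and
\[
 |\ell(v)|\le\frac Lt\,\|\nabla u\|_{E_t}\|v\|_{E_t}+\|\nabla u\|\,\|\nabla v\|_{E_t}+\|f\|\,\|v\|_{E_t}.
\]
The last two terms tend to zero with $t$. In the first we use \eqref{shift}, and \eqref{layer} for $|v|^2$. In the limit we obtain
\begin{equation}\label{ell}
 |\ell(v)|^2\le2L^2\,\|f\|\,\|\nabla u\|\,\|\tau_Dv\|_{\dO}^2.
\end{equation}
Choose $\zeta\in C_0^\infty(U)$ with $0\le\zeta\le1$ and $\zeta=1$ near $\supp u$. Since $\ell(v)=\ell(\zeta v)$, \eqref{ell} holds for all $v\in C^\infty(\overline\Omega)$, and by (a) for all $v\in H^1(\Omega)$. The Riesz representation theorem now gives $\tau_Nu\in L^2(\dO)$ satisfying \eqref{first} and \eqref{rellich}.
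\end{proof}

The product form of \eqref{rellich} is essential in the next proof, where one factor may grow like $t^{-1/2}$ while the other decays like $t^{1/2}$.

\begin{Lem}\label{lem:dense}
The space $\tau_N(\dom\Delta_D)$ is dense in $L^2(\dO)$.
\end{Lem}

\begin{proof}
Fix a chart $U$ and a real function $\chi\in C_0^\infty(U)$, and put
\[
 f_t:=t^{-1}\chi\,\mathbf 1_{E_t},\qquad w_t:=\Delta_D^{-1}f_t.
\]
The constants below do not depend on $t$. Clearly $\|f_t\|\le Ct^{-1/2}$. For $w\in C_0^\infty(\Omega)$ the function $\chi w$ vanishes where $d\le0$. Integration along vertical segments of length $t$ and Poincar\'e's inequality give
\[
 \|\chi w\|_{E_t}\le t\,\|\partial_n(\chi w)\|\le Ct\,\|\nabla w\|,
\]
and this extends to all $w\in H^1_0(\Omega)$. Consequently
\[
 \|\nabla w_t\|^2=(f_t,w_t)\le t^{-1}|E_t|^{1/2}\|\chi w_t\|_{E_t}\le Ct^{1/2}\|\nabla w_t\|.
\]
Thus $\|\nabla w_t\|\le Ct^{1/2}$, and by \eqref{rellich} the functions $\tau_Nw_t$ are bounded in $L^2(\dO)$. For $v\in C^\infty(\overline\Omega)$, \eqref{first} and \eqref{layer} yield
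\[
 (-\tau_Nw_t,\tau_Dv)_{\dO}=(f_t,v)-(\nabla w_t,\nabla v)\longrightarrow(\chi/J,\tau_Dv)_{\dO},\qquad t\downarrow0.
\]
The traces $\tau_Dv$ are dense, so $-\tau_Nw_t$ converges weakly to $\chi/J$ in $L^2(\dO)$. A function orthogonal to $\tau_N(\dom\Delta_D)$ is therefore orthogonal to $\chi/J$ for every such $\chi$, and so it vanishes almost everywhere on $U\cap\dO$. As the charts cover $\dO$, it is zero.
\end{proof}

\begin{Rem}
In the July 2013 version of \cite{BM}, this density is deduced from that of the smaller space $\tau_N(H^2(\Omega)\cap H^1_0(\Omega))$. That route is not available for every Lipschitz domain: Filonov constructed a $C^1$ domain with $H^2(\Omega)\cap H^1_0(\Omega)=H^2_0(\Omega)$; see \cite{Co19}. The statement of Lemma~\ref{lem:dense} is contained in \cite[Theorem~1.2]{BGM}, where it rests on the endpoint trace theory.
\end{Rem}

\subsection{A description of all closed and self-adjoint realizations}

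Let $\Delta_{\min}$, $T$ and $\Delta_{\max}$ be the realizations of $-\Delta$ in $L^2(\Omega)$ with domains $H^2_0(\Omega)$, $\cD$ and $H^0_\Delta(\Omega)$, respectively.

\begin{Pro}\label{pro:qbt}
The operator $A=\Delta_{\min}$ is closed and symmetric, and $A^*=\Delta_{\max}$ has $C^\infty(\overline\Omega)$ as a core. The triple $\{L^2(\dO),\tau_D,-\tau_N\}$ is a quasi boundary triple for $T$ with $A_0=\Delta_D$ and $A_1=\Delta_N$. The spaces $\sG_0=\tau_D(\dom\Delta_N)$ and $\sG_1=\tau_N(\dom\Delta_D)$ are dense in $L^2(\dO)$.
\end{Pro}

\begin{proof}
Let $T_\infty:=-\Delta\upharpoonright C^\infty(\overline\Omega)\subset T$. If $T_\infty^*g=h$, then the zero extensions of $g$ and $h$ satisfy $-\Delta g=h$ on $\mathbb R^n$. The Fourier transform shows that $g\in H^2(\mathbb R^n)$, so $g\in H^2_0(\Omega)$ by (b). This is the first inclusion in
\[
 T_\infty^*\subset\Delta_{\min}\subset\Delta_{\max}^*\subset T_\infty^*.
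\]
The other two follow from the definitions. Hence $\Delta_{\min}$ is closed. Since $\Delta_{\max}$ is closed, taking adjoints gives $\overline{T_\infty}=\Delta_{\min}^*=\Delta_{\max}$. In particular, $A$ is symmetric and $\overline T=A^*$.

Green's identity \eqref{green} follows by applying \eqref{first} twice. We have $A_1=\Delta_N$ by definition, and $A_0=\Delta_D$ by Lemma~\ref{lem:rellich}. The space $\sG_1$ is dense by Lemma~\ref{lem:dense}. The space $\sG_0$ is dense by (a), because $\dom\Delta_N$ is dense in the form domain $H^1(\Omega)$. Finally, $\ran\Gamma$ is dense because it contains $\sG_0\times\sG_1$.
\end{proof}

The Weyl function of this triple is the negative Dirichlet-to-Neumann map: $M(\lambda)\tau_Df=-\tau_Nf$ for $f\in\cD$ with $-\Delta f=\lambda f$. Let $\Lambda$, $\Sigma$ and $\iota_\pm$ be as in Sections~\ref{sec:qbt} and~\ref{sec:ext}.

\begin{Thm}\label{thm:lip}
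The following assertions hold on every bounded Lipschitz domain $\Omega$.
\begin{enumerate}[\rm(i)]
\item The spaces $\sG_0=\ran\Sigma^{1/2}$ and $\sG_1=\ran\Lambda^{1/2}$, with the norms $\|\Sigma^{-1/2}\cdot\|_{\dO}$ and $\|\Lambda^{-1/2}\cdot\|_{\dO}$, are Hilbert spaces, continuously and densely embedded in $L^2(\dO)$. The classical traces on $C^\infty(\overline\Omega)$ have unique extensions
\[
 \wt\tau_D:H^0_\Delta(\Omega)\to\sG_1',\qquad\wt\tau_N:H^0_\Delta(\Omega)\to\sG_0'
\]
that are continuous in the graph norm. These are surjective, with kernels $\dom\Delta_D$ and $\dom\Delta_N$.

\item For $\lambda\in\rho(\Delta_D)$ and $\varphi\in\sG_1'$, the problem $-\Delta f=\lambda f$, $\wt\tau_Df=\varphi$ has exactly one solution $f=\wt\gamma(\lambda)\varphi$ in $L^2(\Omega)$. Both $f$ and $\wt M(\lambda)\varphi=-\wt\tau_Nf\in\sG_0'$ depend continuously on $\varphi$.

\item Let $\eta\in\rho(\Delta_D)\cap\mathbb R$. For a linear relation $\Theta$ in $L^2(\dO)$ put $\vartheta=\iota_+^{-1}\Theta\iota_-+\wt M(\eta)$ and
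\[
 \Delta_\vartheta:=\Delta_{\max}\upharpoonright\bigl\{f\in H^0_\Delta(\Omega):(\wt\tau_Df,-\wt\tau_Nf)\in\vartheta\bigr\}.
\]
Then $\Theta\mapsto\Delta_\vartheta$ is a bijection onto the operators between $\Delta_{\min}$ and $\Delta_{\max}$. The operator $\Delta_\vartheta$ is closed, symmetric, self-adjoint, (maximal) dissipative or (maximal) accumulative exactly when $\Theta$ has the same property. If $\Delta_D\subset B\subset\Delta_{\max}$, then
\[
 \dom\Theta\subset\iota_-\wt\tau_D(\dom B)\quad\Longleftrightarrow\quad\dom\Delta_\vartheta\subset\dom B.
\]

\item For every closed $\Delta_\vartheta$ in {\rm(iii)} and every $\lambda\in\rho(\Delta_D)$, the spectral description and the resolvent formula of Proposition~{\rm\ref{pro:krein}} hold with $\wt A_\vartheta=\Delta_\vartheta$ and $A_0=\Delta_D$.
\end{enumerate}
\end{Thm}

\begin{proof}
By Proposition~\ref{pro:qbt} the abstract results apply, with $\wt\tau_D=\wt\Gamma_0$ and $\wt\tau_N=-\wt\Gamma_1$. Assertions (i) and (ii) follow from Propositions~\ref{pro:ext} and~\ref{pro:norm} and Corollary~\ref{cor:ext}; the extensions are unique because $C^\infty(\overline\Omega)$ is a core. Assertion (iii) is Theorem~\ref{thm:abs}. By \eqref{bv}, the relations $\vartheta$ in (iii) are exactly the subspaces of $\ran\wt\Gamma$, so (iv) is Proposition~\ref{pro:krein}.
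\end{proof}

\begin{Rem}\label{rem:compare}
In \cite{BM} the auxiliary operator $T$ is defined on $H^{3/2}(\Omega)\cap H^0_\Delta(\Omega)$. By the regularity and trace results in \cite{JK81,JK95,GM11}, this space contains $\dom\Delta_N$ and is mapped onto $L^2(\dO)$ by $\tau_N$. It therefore equals $\cD$, and the two triples are the same.

This identity is not needed to deduce \cite[Corollary~4.4]{BM} from Theorem~\ref{thm:lip}. The Dirichlet and Neumann operators in that statement are self-adjoint restrictions of ours, and hence coincide with them. By Proposition~\ref{pro:norm} and Corollary~\ref{cor:ext} they determine $\sG_0$, $\sG_1$ and their norms. The extended traces, and with them $\wt M$, are determined by the classical traces on $C^\infty(\overline\Omega)$. Finally, the regularity statement in (iii) covers every $B\supset\Delta_D$, and thus every extension of $T$.
\end{Rem}

\section*{Appendix}

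A linear relation from $X$ to $Y$ is a subspace of $X\times Y$, and operators are identified with their graphs. The domain and range of a relation $\Theta$ are its two projections, $\ker\Theta=\{x:(x,0)\in\Theta\}$, and $\Theta^{-1}$ is obtained by interchanging the components. For an operator $N$ defined on $\dom\Theta$ we set $\Theta+N=\{(x,y+Nx):(x,y)\in\Theta\}$. Products are compositions, so that
\[
 \iota_+^{-1}\Theta\iota_-+\wt M(\eta)=\bigl\{(x,\,y+\wt M(\eta)x):x\in\sG_1',\ y\in\sG_1,\ (\iota_-x,\iota_+y)\in\Theta\bigr\}.
\]
The condition $(\wt\tau_Df,-\wt\tau_Nf)\in\vartheta$ is written as $\vartheta\wt\tau_Df+\wt\tau_Nf=0$ in \cite{BM}.

The adjoint of a relation $\Theta$ in a Hilbert space is
\[
 \Theta^*=\bigl\{(y,y'):(x',y)=(x,y')\text{ for all }(x,x')\in\Theta\bigr\}.
\]
Symmetry means $\Theta\subset\Theta^*$, and self-adjointness means $\Theta=\Theta^*$. The relation is dissipative if $\im(x',x)\ge0$ for all $(x,x')\in\Theta$, and accumulative if the opposite inequality holds. Maximality refers to inclusion within the respective class.

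For closed $\Theta$, a point $\lambda$ lies in $\sigma_p(\Theta)$ if $\ker(\Theta-\lambda)\ne\{0\}$. Otherwise it lies in $\rho(\Theta)$, $\sigma_c(\Theta)$ or $\sigma_r(\Theta)$, according as $\ran(\Theta-\lambda)$ is the whole space, a proper dense subspace, or not dense. In the first of these cases $(\Theta-\lambda)^{-1}$ is bounded by the closed graph theorem.

\begin{thebibliography}{99}

\bibitem{AE11} W.~Arendt and A.\,F.\,M.~ter Elst, The Dirichlet-to-Neumann operator on rough domains, J. Differential Equations 251 (2011), 2100--2124.

\bibitem{AJR08} J.\,M.~Arrieta, A.~Jim\'enez-Casas and A.~Rodr\'iguez-Bernal, Flux terms and Robin boundary conditions as limit of reactions and potentials concentrating at the boundary, Rev. Mat. Iberoam. 24 (2008), 183--211.

\bibitem{BGMM} J.~Behrndt, F.~Gesztesy, T.~Micheler and M.~Mitrea, The Krein--von Neumann realization of perturbed Laplacians on bounded Lipschitz domains, arXiv:1501.02896.

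\bibitem{BGM} J.~Behrndt, F.~Gesztesy and M.~Mitrea, Sharp boundary trace theory and Schr\"odinger operators on bounded Lipschitz domains, Mem. Amer. Math. Soc.; arXiv:2209.09230.

\bibitem{BHS} J.~Behrndt, S.~Hassi and H.~de Snoo, Boundary Value Problems, Weyl Functions, and Differential Operators, Birkh\"auser, 2020.

\bibitem{BL07} J.~Behrndt and M.~Langer, Boundary value problems for elliptic partial differential operators on bounded domains, J. Funct. Anal. 243 (2007), 536--565.

\bibitem{BM} J.~Behrndt and T.~Micheler, Elliptic differential operators on Lipschitz domains and abstract boundary value problems, J. Funct. Anal. 267 (2014), 3657--3709; arXiv:1307.7501.

\bibitem{Co19} M.~Costabel, On the limit Sobolev regularity for Dirichlet and Neumann problems on Lipschitz domains, Math. Nachr. 292 (2019); arXiv:1711.07179.

\bibitem{DM95} V.\,A.~Derkach and M.\,M.~Malamud, The extension theory of Hermitian operators and the moment problem, J. Math. Sci. 73 (1995), 141--242.

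\bibitem{GM11} F.~Gesztesy and M.~Mitrea, A description of all self-adjoint extensions of the Laplacian and Kre\u{\i}n-type resolvent formulas on non-smooth domains, J. Anal. Math. 113 (2011), 53--172.

\bibitem{GG91} V.\,I.~Gorbachuk and M.\,L.~Gorbachuk, Boundary Value Problems for Operator Differential Equations, Kluwer, 1991.

\bibitem{Gr68} G.~Grubb, A characterization of the non-local boundary value problems associated with an elliptic operator, Ann. Scuola Norm. Sup. Pisa (3) 22 (1968), 425--513.

\bibitem{JK81} D.~Jerison and C.\,E.~Kenig, The Neumann problem on Lipschitz domains, Bull. Amer. Math. Soc. (N.S.) 4 (1981), 203--207.

\bibitem{JK95} D.~Jerison and C.\,E.~Kenig, The inhomogeneous Dirichlet problem in Lipschitz domains, J. Funct. Anal. 130 (1995), 161--219.

\bibitem{JK26} D.~Jerison and C.\,E.~Kenig, The homogeneous and inhomogeneous Dirichlet problem, arXiv:2602.19551.

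\bibitem{LM72} J.-L.~Lions and E.~Magenes, Non-Homogeneous Boundary Value Problems and Applications I, Springer, 1972.

\bibitem{Mc00} W.~McLean, Strongly Elliptic Systems and Boundary Integral Equations, Cambridge University Press, 2000.

\bibitem{Ne67} J.~Ne\v{c}as, Les m\'ethodes directes en th\'eorie des \'equations elliptiques, Masson, 1967.

\bibitem{Po08} A.~Posilicano, Self-adjoint extensions of restrictions, Oper. Matrices 2 (2008), 483--506.

\bibitem{P16} O.~Post, Boundary pairs associated with quadratic forms, Math. Nachr. 289 (2016); arXiv:1210.4707.

\bibitem{Sa98} G.~Savar\'e, Regularity results for elliptic equations in Lipschitz domains, J. Funct. Anal. 152 (1998), 176--201.

\bibitem{Sh17} Z.~Shen, Boundary estimates in elliptic homogenization, Anal. PDE 10 (2017), 653--694.

\bibitem{Vi63} M.\,I.~Vi\v{s}ik, On general boundary problems for elliptic differential equations, Amer. Math. Soc. Transl. (2) 24 (1963), 107--172.

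\end{thebibliography}
\end{document}
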